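\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2.6cm,right=2.6cm,top=2.7cm,bottom=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title[Global controllability of KdV in uniform time]{Global controllability in uniform time of the Korteweg-de Vries equation with the right Dirichlet control}
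\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The known controllability results for the Korteweg-de Vries (KdV) equation on $(0,L)$ with a single Dirichlet control at the right endpoint require small data. We treat arbitrary initial data in $L^2(0,L)$, in a time that does not depend on them. First, for every length, the feedback $y_{xx}(t,L)=|y(t,L)|\,y(t,L)$ makes the norm of every solution at most $Ct^{-1}e^{-\gamma t}$, with $C$ and $\gamma>0$ depending only on $L$. Second, for every non-critical length, there is one time in which every state can be steered exactly to zero, or to any small state. Third, for every critical length, each point of an open ball touching the origin can be reached from all states, and global null controllability in uniform time is equivalent to the null controllability of one small state. Fourth, for $L<2\pi$, there is one time in which every state can be steered to every $H^1$ profile vanishing at $0$, however large, up to the addition of a steady state. The proofs use the first moment of the solution, a Hamiltonian multiplier, and a Lyapunov function built from the Lax operator.
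\end{abstract}

\maketitle

\noindent{\bf Key words:} KdV equation, global controllability, uniform time, critical lengths, boundary feedback, Lax pair.

\medskip
\noindent{\bf AMS subject classification:} 35Q53, 93B05, 93C20, 93D15.

\tableofcontents

\section{Introduction and the statement of the main results}

We study how large solutions of the Korteweg-de Vries (KdV) equation can be controlled through their value at the right endpoint. The system is
\be\label{sys}
\left\{\begin{array}{cl}
y_t+y_x+y_{xxx}+yy_x=0 & \mbox{ in } (0,T)\times(0,L),\\[4pt]
y(\cdot,0)=y_x(\cdot,L)=0,\quad y(\cdot,L)=u & \mbox{ in } (0,T),\\[4pt]
y(0,\cdot)=y_0 & \mbox{ in } (0,L),
\end{array}\right.
\ee
with real $y_0\in L^2(0,L)$ and a real control $u\in H^{1/3}(0,T)$. Solutions are taken in
$$
X_T=C\big([0,T];L^2(0,L)\big)\cap L^2\big((0,T);H^1(0,L)\big),
$$
where they are unique. We say that $y_0$ can be {\it steered} to $y_1$ in time $T$ if, for some $u\in H^{1/3}(0,T)$, system \eqref{sys} has a solution $y\in X_T$ with $y(T)=y_1$. The norm and the scalar product of $L^2(0,L)$ are written $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$.

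\subsection{State of the art}

Glass and Guerrero \cite{GG10} found a discrete set $\cN_D$ of critical lengths outside which \eqref{sys} is locally exactly controllable near $0$; see \cite{CRZ13,Ng23} for controls in $H^{1/3}$. The critical lengths were analysed by Nguyen \cite{Ng23}, whose paper is our starting point. For $L\in\cN_D$ he showed that the linearized system misses exactly one direction $\phi$. It satisfies, for some $q>0$,
\be\label{phi}
\phi'''+\phi'+q\phi=0,\qquad \phi(0)=\phi'(0)=\phi(L)=\phi''(L)=0,
\ee
and we normalize it as in \cite[Theorem 1.1]{Ng23}. He proved that $\eps\phi$, for small $\eps>0$, cannot be steered to $0$ in small time by controls that are small in $H^{1/2}$. He also introduced an explicit number $\omega=\omega(L)$ such that local exact controllability holds in some time if $\omega<0$, while the obstruction holds in every time if $\omega\ge0$. For the parallel local theory with a right Neumann control, see \cite{Rosier97,CKN24,NX25,ZL26}.

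Much less is known for large data. Chapouly \cite{Chapouly09} obtained global controllability in small time by combining several boundary controls with a force acting on the whole interval. On the circle with a localized force, Laurent, Rosier and Zhang \cite{LRZ10} proved global controllability in a time depending on the size of the data. Localized damping on an interval gives decay that is uniform on bounded sets \cite{PVZ02,Pazoto05}. Nonlinear boundary feedbacks for the KdV-Burgers equation were designed in \cite{BK00,LK02}. Jia and Zhang \cite{JZ12} obtained with such a feedback a globally well-posed closed loop, whose exponential stability is global with viscosity and local without it.

Large data can behave differently from small ones. The uncontrolled system can have non-zero steady states \cite{DN14}. Moreover, Zhuo and Liu \cite[Lemma 3.1]{ZL26} showed that no Dirichlet eigenvalue of $-\partial_x^2-y/6$ can cross $1/4$ while $y$ vanishes at both ends. Hence the Neumann system is not globally null controllable, for any length. We know of no large-data controllability result for \eqref{sys}.

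\subsection{Statement of the main results}

All our results rest on the closed-loop system
\be\label{loop}
\left\{\begin{array}{cl}
y_t+y_x+y_{xxx}+yy_x=0 & \mbox{ in } (0,+\infty)\times(0,L),\\[4pt]
y(\cdot,0)=y_x(\cdot,L)=0,\quad y_{xx}(\cdot,L)=|y(\cdot,L)|\,y(\cdot,L) & \mbox{ in } (0,+\infty),\\[4pt]
y(0,\cdot)=y_0 & \mbox{ in } (0,L).
\end{array}\right.
\ee
It loses energy only at the two endpoints. Nevertheless, its solutions enter a fixed bounded set instantly.

\begin{theorem}\label{thm1}
Let $L>0$. For every $y_0\in L^2(0,L)$, system \eqref{loop} has a unique solution $y$ belonging to $X_T$ for all $T>0$. It solves \eqref{sys} with the control $u=y(\cdot,L)\in H^{1/3}(0,T)$, and
\be\label{universal}
\|y(t)\|\le\max\Big\{2000\,L^{3/2}\,t^{-1},\ 16L^{1/2},\ 16L^{-3/2}\Big\}\quad\mbox{ for } t>0.
\ee
Moreover, there are $C,\gamma>0$ depending only on $L$ such that
\be\label{decay}
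\|y(t)\|\le Ce^{-\gamma t}\min\big\{\|y_0\|,\,t^{-1}\big\}\quad\mbox{ for } t>0.
\ee
\end{theorem}

For non-critical lengths we deduce global null controllability in uniform time.

\begin{theorem}\label{thm2}
Let $L\notin\cN_D$. There is $T_*>0$, depending only on $L$, such that every $y_0\in L^2(0,L)$ can be steered to $0$ in every time $T\ge T_*$. More generally, for each $R>0$ there is $\delta>0$ such that every $y_0\in L^2(0,L)$ can be steered, in every time $T\ge T_*$, to every $y_1$ with
$$
\|y_1\|\le R\quad\mbox{ and }\quad\|y_1\|_{H^{-1}(0,L)}\le\delta.
$$
\end{theorem}

The next result holds for all critical lengths, whatever the sign of $\omega$.

\begin{theorem}\label{thm3}
Let $L\in\cN_D$. There is $r>0$ such that the ball
$$
\cB=\big\{y_1\in L^2(0,L);\ \|y_1-r\phi\|<r\|\phi\|\big\}
$$
has the following properties.

$i)$ For each $y_1\in\cB$ there is $T(y_1)>0$ such that every $y_0\in L^2(0,L)$ can be steered to $y_1$ in every time $T\ge T(y_1)$.

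$ii)$ If one element of $\cB$ can be steered to $0$, in some time and by a control of any size, then there is $T_*>0$ such that every $y_0\in L^2(0,L)$ can be steered to $0$ in every time $T\ge T_*$. This is the case if $\omega<0$.
\end{theorem}

The ball $\cB$ contains $\eps\phi$ for $0<\eps<2r$. The global problem is therefore decided by the very states considered in \cite{Ng23}.

\medskip
Our last result concerns targets of arbitrary size and shape. For large $K$, the problem
\be\label{steady}
\bar y_K''+\tfrac12(1+\bar y_K)^2=\tfrac12K^4,\qquad \bar y_K(0)=\bar y_K'(L)=0,\qquad -1-K^2\le\bar y_K\le0
\ee
has a unique solution (Lemma~\ref{lem-steady}). It is a steady state of \eqref{sys} with a constant control.

\begin{theorem}\label{thm4}
Let $0<L<2\pi$. There are $T_*,K_0,\delta>0$, depending only on $L$, with the following property. Let $y_0\in L^2(0,L)$, $K\ge K_0$, and $\eta\in H^1(0,L)$ with
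$$
\eta(0)=0\quad\mbox{ and }\quad\|\eta\|_{H^1(0,L)}\le\delta\sqrt K.
$$
Then $y_0$ can be steered to $\bar y_K+\eta$ in every time $T\ge T_*$.
\end{theorem}

Any given profile $\eta$ vanishing at $0$ is admissible once $K$ is large, and $T_*$ depends on none of $y_0$, $\eta$, $K$. The range $L<2\pi$ contains the first critical length, which is about $4.518$ \cite{Ng23}.

\begin{remark}\rm
The order $t^{-1}$ in \eqref{universal} is optimal among controls that do not increase the energy. Fix $\chi\in C_c^\infty(0,L)$ with $\|\chi\|=1$, and let $y$ be a solution with $y_0=\lambda\chi$, $\lambda\ge1$, and $\|y(t)\|\le\lambda$. Testing the equation with $\chi$ gives $\langle y(t),\chi\rangle\ge\lambda-C\lambda^2t$. Thus $\|y(t)\|\ge1/(4Ct)$ at $t=1/(2C\lambda)$.
\end{remark}

\begin{remark}\rm
We do not obtain exact controllability between all pairs of states, and we do not know whether $T_*$ can be taken arbitrarily small. We also leave open whether the hypothesis of Theorem~\ref{thm3} $ii)$ can hold when $\omega\ge0$.
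\end{remark}

\subsection{Ideas of the proofs}

The usual multiplier $xy$ produces the interior term $\int y^3$, which has no sign and dominates for large solutions. We use the multiplier $x$ instead. The derivative of $\int xy$ contains $\frac12\int y^2$, so the nonlinearity itself expresses the energy through boundary quantities. These are quadratic in $u$, whereas the feedback dissipates $|u|^3$. It follows that a large norm $N$ is halved in a time of order $1/N$, and these times are summable.

Once the solution is bounded, we use the compactness-uniqueness method, as in \cite{Rosier97,PVZ02,Pazoto05}. The feedback forces all three Cauchy data of the limit to vanish at $x=L$, so no critical length appears. Theorems~\ref{thm2} and~\ref{thm3} then follow from the linear and quadratic analysis of \cite{Ng23}. The idea of allowing targets that are small only in a weak norm goes back to work on semilinear waves, see \cite{DL09}.

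For Theorem~\ref{thm4} we have to leave the neighbourhood of $0$. Let $\psi$ solve $\psi''+(\frac14+\frac y6)\psi=0$ with $\psi(0)=0$ and $\psi'(0)=1$. This is Lax's equation \cite{Lax68} at the level $1/4$, whose role for Dirichlet conditions was found in \cite{ZL26}. We show that, for $m>0$,
$$
J(y)=\tfrac12\|y\|^2-3m\ln\big(\psi(L)\psi'(L)\big)
$$
decreases under a suitable feedback, and that this leads from $0$ towards some $\bar y_K$ with $K$ large. Near $\bar y_K$ a weighted Hamiltonian gives decay at a rate of order $K^2$ in {\it both} directions of time. We can then move along the family $(\bar y_K)$, in the spirit of the quasi-static deformations of \cite{CT04}, and reach any $K$ in bounded time.

\subsection{Organisation of the paper}

Section~\ref{sect-WP} contains the linear results that we quote and the basic identities. Theorem~\ref{thm1} is proved in Sections~\ref{sect-bound} and~\ref{sect-decay}, and Theorems~\ref{thm2} and~\ref{thm3} in Sections~\ref{sect-thm2} and~\ref{sect-thm3}. Section~\ref{sect-steady} treats the system near $\bar y_K$, and Section~\ref{sect-thm4} completes the proof of Theorem~\ref{thm4}. The appendix contains a Carleman estimate. Unless stated otherwise, $C$ and $c$ are positive constants depending only on $L$ and on the time interval under consideration.

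\section{KdV equations with boundary feedback}\label{sect-WP}

\subsection{The linearized system}

Replace the equation in \eqref{sys} by $y_t+y_x+y_{xxx}=f$. Following \cite[Definition 3.1]{Ng23}, $y\in X_T$ is a solution if $y(0)=y_0$ and
\be\label{weak}
\frac d{dt}\langle y,\varphi\rangle=\langle y,\varphi_t+\varphi_x+\varphi_{xxx}\rangle+\langle f,\varphi\rangle-u\,\varphi_{xx}(\cdot,L)
\ee
for all $\varphi\in C^3([0,T]\times[0,L])$ with $\varphi(\cdot,0)=\varphi_x(\cdot,0)=\varphi(\cdot,L)=0$. Solutions of \eqref{sys} correspond to $f=-yy_x$. Set $H=L^2(0,L)$ if $L\notin\cN_D$, and $H=\phi^\perp$ if $L\in\cN_D$. We quote the following from \cite[Propositions 3.1, 5.1, 5.2, 7.2 and Lemma 5.1]{Ng23}.

\begin{proposition}[Nguyen]\label{pro-Ng}
Let $L,T>0$.

$i)$ For $(y_0,u,f)\in L^2(0,L)\times H^{1/3}(0,T)\times L^1((0,T);L^2(0,L))$, the linear system has a unique solution $\cS(y_0,u,f)\in X_T$, and $\cS$ is a bounded linear operator.

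$ii)$ The map $u\mapsto\cS(0,u,0)(T)$ takes its values in $H$ and has a bounded linear right inverse $\cL:H\to H^{1/3}(0,T)$.

$iii)$ Let $L\in\cN_D$ and let $T$ be small enough. If $u\ne0$ and $\xi=\cS(0,u,0)$ satisfies $\xi(T)=0$, then $\int_0^T\int_0^Le^{qt}\phi'\xi^2\,dx\,dt>0$.
\end{proposition}

Write $\|\cdot\|_2$ for the norm of $L^2((0,T)\times(0,L))$. The inequality $\|a\|_{L^\infty}^2\le C\|a\|\,\|a\|_{H^1}$ gives
\be\label{bilinear}
\|ab_x\|_{L^1_tL^2_x}\le C\|a\|_2^{1/2}\|a\|_{X_T}^{1/2}\|b\|_{X_T}\le CT^{1/4}\|a\|_{X_T}\|b\|_{X_T},
\ee
with $C$ independent of $T$, and also $\|ab_x\|_{L^{4/3}_tL^2_x}\le C\|a\|_{X_T}\|b\|_{X_T}$.

If $y$ solves \eqref{sys}, then $y+z$ solves \eqref{sys} with the same control exactly when $z=\cS\big(z(0),0,-(yz+z^2/2)_x\big)$. By \eqref{bilinear}, this equation can be solved by contraction on successive short intervals. This gives uniqueness in $X_T$. It also gives {\it stability}: for $\|z(0)\|$ small, $z$ exists on $[0,T]$ and $\|z\|_{X_T}\le C_y\|z(0)\|$. Finally, trajectories can be concatenated, because a function which is piecewise in $H^{1/3}$ belongs to $H^{1/3}$ \cite[Lemma A.1]{Ng23}.

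We also use the following result from \cite[Section 2.1]{CRZ13}.

\begin{proposition}[Cerpa, Rivas and Zhang]\label{pro-CRZ}
For $y_0\in L^2(0,L)$, $f\in L^1((0,T);L^2(0,L))$ and $g\in L^2(0,T)$, the problem
\be\label{CG}
y_t+y_x+y_{xxx}=f,\qquad y(\cdot,0)=y_x(\cdot,L)=0,\qquad y_{xx}(\cdot,L)=g,\qquad y(0)=y_0
\ee
has a unique solution $y\in X_T$, and
$$
\|y\|_{X_T}+\|y(\cdot,L)\|_{H^{1/3}(0,T)}+\|y_x(\cdot,0)\|_{L^2(0,T)}\le C\big(\|y_0\|+\|f\|_{L^1_tL^2_x}+\|g\|_{L^2(0,T)}\big).
$$
\end{proposition}

\subsection{Identities and local well-posedness}

For a solution of \eqref{CG} we set
\be\label{uwrho}
u=y(\cdot,L),\qquad w=y_x(\cdot,0),\qquad\rho=g+\tfrac12u+\tfrac13u^2.
\ee

\begin{lemma}\label{lem-id}
Let $y\in X_T$ solve \eqref{CG} with $f=-yy_x$ and $g\in L^2(0,T)$. Then $u\in H^{1/3}(0,T)$, $y$ solves \eqref{sys}, and
\begin{align}
\frac d{dt}\|y\|^2&=-w^2-2u\rho,\label{energy}\\
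\frac d{dt}\int_0^Lxy^2\,dx+3\|y_x\|^2&=\|y\|^2+\frac23\int_0^Ly^3\,dx-2Lu\rho,\label{kato}\\
\frac d{dt}\int_0^Lxy\,dx&=\frac12\|y\|^2+\int_0^Ly\,dx-L\Big(\rho+\frac u2+\frac{u^2}6\Big)-w.\label{moment}
\end{align}
For every $\varphi\in C^3([0,T]\times[0,L])$ with $\varphi(\cdot,0)=0$,
\be\label{weak2}
\frac d{dt}\langle y,\varphi\rangle=\Big\langle y,\varphi_t+\varphi_{xxx}+\Big(1+\frac y2\Big)\varphi_x\Big\rangle-\Big(\rho+\frac u2+\frac{u^2}6\Big)\varphi(\cdot,L)-u\varphi_{xx}(\cdot,L)-w\varphi_x(\cdot,0).
\ee
\end{lemma}

\begin{proof}
Approximate $(y_0,f,g)$ by smooth compactly supported data $(y_{0,n},f_n,g_n)$. After lifting $g_n$, semigroup theory shows that the corresponding solutions $y_n$ of \eqref{CG} lie in $C^1([0,T];L^2)\cap C([0,T];H^3)$. Multiply their equation by $2y_n$, by $2xy_n$, and by $\varphi$, and integrate by parts. Proposition~\ref{pro-CRZ} allows us to pass to the limit in every term. Substituting $f=-yy_x$ and integrating once more by parts gives \eqref{energy}, \eqref{kato} and \eqref{weak2}. Identity \eqref{weak2} contains \eqref{weak}, and it gives \eqref{moment} for $\varphi=x$.
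\end{proof}

Since $\|y\|_{L^\infty}\le L^{1/2}\|y_x\|$, identity \eqref{kato} yields the following form of Kato's smoothing effect: if $\|y\|\le N$ on $[t,t+1]$, then
\be\label{smoothing}
2\int_t^{t+1}\|y_x\|^2\,ds\le(L+1)N^2+LN^4-2L\int_t^{t+1}u\rho\,ds.
\ee

\begin{proposition}\label{pro-WP}
Let $F(s)=|s|s$ or $F(s)=-s^2/3$. Let $\alpha\in C([0,+\infty))$, and let $\beta:L^2(0,L)\to\mR$ be Lipschitz on bounded sets. For every $y_0\in L^2(0,L)$, problem \eqref{CG} with
$$
f=-yy_x,\qquad g(t)=F(u(t))+\alpha(t)u(t)+\beta(y(t))
$$
has a unique maximal solution. It is global unless $\|y(t)\|$ becomes unbounded in finite time.
\end{proposition}

\begin{proof}
For $T\le1$, let $Y_T=\{y\in X_T;\ y(\cdot,L)\in L^6(0,T)\}$ with its natural norm. We have $H^{1/3}(0,1)\subset L^6(0,1)$. Extending $f$ and $g$ by zero to $(0,1)$, we see that Proposition~\ref{pro-CRZ} gives a bound in $Y_T$ with a constant independent of $T$. By H\"older's inequality,
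$$
\|F(u)-F(\tilde u)\|_{L^2}\le T^{1/6}\big(\|u\|_{L^6}+\|\tilde u\|_{L^6}\big)\|u-\tilde u\|_{L^6}.
$$
The other two terms of $g$ gain the factors $T^{1/3}$ and $T^{1/2}$, and $f$ gains $T^{1/4}$ by \eqref{bilinear}. The contraction principle thus gives existence and uniqueness in $Y_T$. The time $T$ depends only on a bound for $\|y_0\|$, locally uniformly in the starting time. Any solution in $X_T$ belongs to $Y_T$: from $u^2\le2\|y\|\,\|y_x\|$ we get $g\in L^2$, so Proposition~\ref{pro-CRZ} applies.
\end{proof}

\section{A bound independent of the initial datum}\label{sect-bound}

For system \eqref{loop} we have $2u\rho=u^2+\frac23u^3+2|u|^3\ge u^2+|u|^3$. With $N(t)=\|y(t)\|$, identity \eqref{energy} gives
\be\label{dissipation}
N(t)^2+\int_s^t\big(w^2+u^2+|u|^3\big)\le N(s)^2\quad\mbox{ for } 0\le s\le t.
\ee
By Proposition~\ref{pro-WP} and Lemma~\ref{lem-id}, the solution of \eqref{loop} is global and is a trajectory of \eqref{sys}. We now prove the main estimate.

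\begin{proposition}\label{pro-bound}
Every solution of \eqref{loop} satisfies \eqref{universal}.
\end{proposition}

\begin{proof}
Set $A=1000L^{3/2}$ and $R_0=16\max\{L^{1/2},L^{-3/2}\}$.

\medskip
\noindent{\it Step 1:} We show that
\be\label{halving}
N\big(s+A/N(s)\big)\le N(s)/2\quad\mbox{ whenever } N(s)\ge R_0.
\ee
Write $N_0=N(s)$, $\tau=A/N_0$ and $N_1=N(s+\tau)$. We have
$$
\rho+\frac u2+\frac{u^2}6=|u|u+u+\frac{u^2}2\le\frac12+2u^2.
$$
By \eqref{dissipation} and H\"older's inequality,
$$
\int_s^{s+\tau}u^2\le\tau^{1/3}N_0^{4/3},\qquad\int_s^{s+\tau}|w|\le\tau^{1/2}N_0.
$$
Integrate \eqref{moment} over $(s,s+\tau)$. Since $N_1\le N\le N_0$ there, we find
$$
\frac\tau2N_1^2\le2L^{3/2}N_0+\tau L^{1/2}N_0+\frac{L\tau}2+2L\tau^{1/3}N_0^{4/3}+\tau^{1/2}N_0.
$$
Dividing by $\tau N_0^2/2$ and using $\tau N_0=1000L^{3/2}$, we get
$$
\frac{N_1^2}{N_0^2}\le\frac4{1000}+\frac{2L^{1/2}}{N_0}+\frac L{N_0^2}+\frac4{100}+\frac2{(1000L^{3/2}N_0)^{1/2}}.
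$$
For $N_0\ge R_0$, the right-hand side is at most $0.004+0.125+0.004+0.04+0.016<1/4$.

\medskip
\noindent{\it Step 2:} Let $t>0$ with $N(t)>R_0$. Set $t_0=0$ and $t_{k+1}=t_k+A/N(t_k)$, and stop at the index $n$ for which $t_n\le t<t_{n+1}$. By \eqref{halving}, $N(t_k)\ge2^{n-k}N(t)$ for $k\le n$. Therefore
$$
t<\sum_{k=0}^n\frac A{N(t_k)}\le\frac{2A}{N(t)},
$$
which is \eqref{universal}.
\end{proof}

\section{Exponential decay for all lengths - Proof of Theorem~\ref{thm1}}\label{sect-decay}

We begin with a unique continuation lemma of the type studied in \cite{SS87}. The proof is included because the solutions have little regularity.

\begin{lemma}\label{lem-UC}
Let $a\in L^\infty(\mR;L^2(0,L))$. Let $z$ satisfy $\sup_{t\in\mR}\int_t^{t+1}\|z\|_{H^1(0,L)}^2<+\infty$, $z(\cdot,L)=0$, and
\be\label{UC}
\int_\mR\langle z,\varphi_t+\varphi_{xxx}+a\varphi_x\rangle\,dt=0\quad\mbox{ for all }\varphi\in C_c^\infty\big(\mR\times(0,L]\big).
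\ee
Then $z=0$.
\end{lemma}

\begin{proof}
Extend $z$ and $a$ by $0$ for $x>L$. Then $z_t+z_{xxx}+(az)_x=0$ in $\mR\times(0,+\infty)$. Let $0<\eps<L$, and let $\zeta$ be smooth, equal to $0$ for $x\le\eps/2$ and to $1$ for $x\ge\eps$. Set $\chi(t)=1/\cosh t$ and $Z=\chi\zeta z\in L^2(\mR;H^1(\mR))$. Then
$$
Z_t+Z_{xxx}=(k_1-aZ)_x+k_0-Z\tanh t,
$$
where $k_1=3\chi\zeta'z_x$ and $k_0=\chi(\zeta'''+a\zeta')z$ belong to $L^2(\mR^2)$ and vanish for $x>\eps$.

For $\tau\ge1$, set $W=e^{\tau x}Z$ and $I=\|e^{\tau x}Z_x\|_{L^2(\mR^2)}$. Then $I^2=\|W_x\|_{L^2}^2+\tau^2\|W\|_{L^2}^2$, and so
$$
\|aW\|_{L^2}\le\|a\|_{L^\infty_tL^2_x}\|W\|_{L^2}^{1/2}\|W_x\|_{L^2}^{1/2}\le\|a\|_{L^\infty_tL^2_x}\,\tau^{-1/2}I.
$$
Lemma~\ref{lem-Carleman} gives $I\le C\tau^{-1/2}I+Ce^{\tau\eps}$, with $C$ independent of $\tau$. For large $\tau$ we get $\tau\|e^{\tau(x-\eps)}Z\|_{L^2}\le2C$. Hence $z=0$ for $x>\eps$, and $\eps$ is arbitrary.
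\end{proof}

\begin{proposition}\label{pro-contraction}
For every $R>0$ there are $T>0$ and $\theta\in(0,1)$ such that each solution of \eqref{loop} with $\|y_0\|\le R$ satisfies $\|y(T)\|\le\theta\|y_0\|$.
\end{proposition}

\begin{proof}
Otherwise there are solutions $y_n$ with $\lambda_n=\|y_n(0)\|\in(0,R]$ and $\|y_n(2n)\|^2\ge(1-1/n)\lambda_n^2$. We may assume that $\lambda_n\to\lambda$. Set $z_n(t)=y_n(t+n)/\lambda_n$ and $v_n=z_n(\cdot,L)$. By \eqref{dissipation},
$$
1-\frac1n\le\|z_n(t)\|^2\le1\ \mbox{ for } |t|\le n,\qquad\int_{-n}^nv_n^2\le\frac1n.
$$
By \eqref{smoothing}, $\int_t^{t+1}\|z_{n,x}\|^2$ is bounded uniformly in $n$ and $t\ge-n$. The equation then bounds $z_{n,t}$ in $L^1_{\rm loc}(\mR;H^{-2})$. By the Aubin-Lions lemma \cite{Simon87}, a subsequence converges to some $z$, strongly in $L^2_{\rm loc}(\mR;L^2)$ and weakly in $L^2_{\rm loc}(\mR;H^1)$. We have $\|z(t)\|=1$ for a.e. $t$, and $z(\cdot,L)=0$.

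Divide \eqref{weak2} by $\lambda_n$ and take $\varphi\in C_c^\infty(\mR\times(0,L])$. The boundary terms are at most $C_{\varphi,R}(|v_n|+v_n^2)$, so they disappear in the limit. Thus $z$ satisfies \eqref{UC} with $a=1+\lambda z/2$. Lemma~\ref{lem-UC} gives $z=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Only \eqref{decay} remains. For $t\le1$ it follows from \eqref{dissipation} and \eqref{universal}. Let $R$ be the right-hand side of \eqref{universal} at $t=1$. Iterating Proposition~\ref{pro-contraction} from time $1$, we find $\gamma>0$ such that
$$
\|y(t)\|\le Ce^{-2\gamma t}\|y(1)\|\le Ce^{-2\gamma t}\min\{\|y_0\|,R\}\quad\mbox{ for } t\ge1.
$$
This implies \eqref{decay}, since $e^{-\gamma t}\le C/t$.
\end{proof}

\section{Non-critical lengths - Proof of Theorem~\ref{thm2}}\label{sect-thm2}

Let $\Pi$ be the orthogonal projection onto $H$. For any $L$ and $T$, define the bounded linear operator
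\be\label{def-T}
\cT(y_0,y_1,f)=\cS(y_0,u,f),\quad\mbox{ where } u=\cL\,\Pi\big(y_1-\cS(y_0,0,f)(T)\big).
\ee
The function $y=\cT(y_0,y_1,f)$ satisfies $y(0)=y_0$ and $\Pi y(T)=\Pi y_1$. In this section $\Pi$ is the identity and $T=1$.

\begin{proposition}\label{pro-weak}
Let $L\notin\cN_D$ and $R>0$. There is $\delta>0$ such that $y_0$ can be steered to $y_1$ in time $1$ whenever $\|y_j\|\le R$ and $\|y_j\|_{H^{-1}}\le\delta$ for $j=0,1$.
\end{proposition}

\begin{proof}
It suffices to show that, if $y_{0,n}$ and $y_{1,n}$ tend weakly to $0$ in $L^2(0,L)$, then $y_{0,n}$ can be steered to $y_{1,n}$ for large $n$. By the Aubin-Lions lemma, $\cT$ is compact with values in $L^2((0,1)\times(0,L))$. Hence $\xi_n=\cT(y_{0,n},y_{1,n},0)$ is bounded in $X_1$ and $\|\xi_n\|_2\to0$.

Set $B(a,b)=-\frac12\cT(0,0,(ab)_x)$ and $\Lambda_n=2B(\xi_n,\cdot)$. The function $\xi_n+z$ is the required trajectory if
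\be\label{fixed}
(I-\Lambda_n)z=B(\xi_n,\xi_n)+B(z,z).
\ee
By \eqref{bilinear}, $B(\xi_n,\xi_n)\to0$ in $X_1$ and, with $C$ independent of $n$,
\be\label{Lambda}
\|\Lambda_nz\|_{X_1}\le C\|\xi_n\|_2^{1/2}\|z\|_{X_1}+C\|z\|_2^{1/2}\|z\|_{X_1}^{1/2}.
\ee
Let $(z_n)$ be bounded in $X_1$. Then $(\xi_nz_n)_x$ is bounded in $L^{4/3}_tL^2_x$ and tends to $0$ in distributions, hence weakly. Compactness gives $\|\Lambda_nz_n\|_2\to0$, and \eqref{Lambda} then gives $\|\Lambda_n^2z_n\|_{X_1}\to0$. Thus $\Lambda_n^2\to0$ in operator norm. For large $n$, the inverse $(I-\Lambda_n)^{-1}=(I+\Lambda_n)(I-\Lambda_n^2)^{-1}$ exists and is uniformly bounded. Equation \eqref{fixed} is then solved by contraction in a small ball of $X_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
By Proposition~\ref{pro-weak}, there is $\eps>0$ such that all states of norm at most $\eps$ can be steered to $0$ in time $1$. By \eqref{decay}, there is $t_0$ such that all solutions of \eqref{loop} satisfy $\|y(t)\|\le\eps$ for $t\ge t_0$. Set $T_*=t_0+2$ and let $T\ge T_*$. Follow \eqref{loop} on $(0,T-2)$, steer to $0$ on $(T-2,T-1)$, and use Proposition~\ref{pro-weak} to steer $0$ to $y_1$ on $(T-1,T)$.
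\end{proof}

\section{Critical lengths - Proof of Theorem~\ref{thm3}}\label{sect-thm3}

Let $L\in\cN_D$, and fix a time $T_1$ for which Proposition~\ref{pro-Ng} $iii)$ holds. The following is a second-order power series argument, as in \cite{Ng23}.

\begin{proposition}\label{pro-quad}
There are $C_1,\eps_0>0$ such that $y_0$ can be steered to $y_1$ in time $T_1$ whenever
$$
\eps:=\|y_0\|+\|y_1\|\le\eps_0\quad\mbox{ and }\quad\sigma:=e^{qT_1}\langle y_1,\phi\rangle-\langle y_0,\phi\rangle\ge C_1\eps^2.
$$
\end{proposition}

\begin{proof}
Take a non-zero control supported in $(0,T_1/2)$. By Proposition~\ref{pro-Ng} $ii)$, its effect on the linear system at time $T_1$ can be cancelled by a control supported in $[T_1/2,T_1]$. After rescaling, Proposition~\ref{pro-Ng} $iii)$ provides $\xi=\cS(0,v,0)$ with
$$
\xi(T_1)=0\quad\mbox{ and }\quad Q(\xi)=1,\qquad\mbox{ where } Q(y)=\frac12\int_0^{T_1}\!\!\int_0^Le^{qt}\phi'y^2\,dx\,dt.
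$$
Let $s_0$ be small. For $0\le s\le s_0$ and $\eps\le s_0$, the equation
$$
y=s\xi+\cT(y_0,y_1,-yy_x)
$$
has, by contraction, a small solution $y^s\in X_{T_1}$. It is continuous in $s$, and $\|y^s-s\xi\|_{X_{T_1}}\le C(\eps+s^2)$. It is a trajectory of \eqref{sys} starting at $y_0$, with $\Pi y^s(T_1)=\Pi y_1$. Taking $\varphi=e^{qt}\phi$ in \eqref{weak} and using \eqref{phi}, we get
$$
e^{qT_1}\langle y^s(T_1),\phi\rangle-\langle y_0,\phi\rangle=Q(y^s).
$$
So $y^s(T_1)=y_1$ if $Q(y^s)=\sigma$. Decreasing $s_0$ if needed, we have
$$
|Q(y^s)-s^2|\le C(s+\eps)(\eps+s^2)\le\tfrac12s^2+C_1\eps^2.
$$
Since $\sigma\le C\eps$, it follows that $Q(y^0)\le\sigma\le Q(y^{s_0})$ when $\eps_0$ is small. The intermediate value theorem gives $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Choose $r>0$ with $4rC_1\le1$ and $4r\|\phi\|\le\eps_0$. Let $y_1\in\cB$. Then $\|y_1\|<\eps_0/2$ and
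$$
e^{qT_1}\langle y_1,\phi\rangle>\frac{\|y_1\|^2}{2r}>C_1\|y_1\|^2.
$$
These inequalities are strict, so Proposition~\ref{pro-quad} applies to $y_1$ and to all initial states in some neighbourhood of $0$. By \eqref{decay}, every solution of \eqref{loop} stays in that neighbourhood after a time independent of $y_0$. This proves $i)$.

For $ii)$, steer $y_0$ to the given element of $\cB$, then to $0$, and continue with $u=0$. If $\omega<0$, all small states can be steered to $0$ by \cite[Theorem 1.3]{Ng23}, and $\cB$ contains such states.
\end{proof}

\section{Controllability near large steady states}\label{sect-steady}

In this section $L>0$ is arbitrary and $K\ge K_*$, where $K_*=K_*(L)$ is large. The constants do not depend on $K$. Set
$$
\cH=\big\{z\in H^1(0,L);\ z(0)=0\big\},\qquad\|z\|_K^2=\|z'\|^2+K^2\|z\|^2.
$$
Our aim is the following result.

\begin{proposition}\label{pro-deep}
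There is $\delta>0$ with the following property. For every $K_0\ge K_*$, there are $\eps_1,T_2,T_3>0$ such that:

$i)$ if $z_0,z_1\in\cH$ have $H^1$ norm at most $\eps_1$, then $\bar y_{K_0}+z_0$ can be steered to $\bar y_{K_0}+z_1$ in time $T_2$;

$ii)$ if $K\ge K_0$, $\eta\in\cH$ and $\|\eta\|_K\le\delta K^{3/2}$, then $\bar y_{K_0}$ can be steered to $\bar y_K+\eta$ in time $T_3$.
\end{proposition}

\subsection{The steady states}

In terms of $V=V_K=-1-\bar y_K$, problem \eqref{steady} reads
\be\label{eq-V}
V''=\tfrac12(V^2-K^4),\qquad V(0)=-1,\quad V'(L)=0,\qquad-1\le V\le K^2.
\ee

\begin{lemma}\label{lem-steady}
Problem \eqref{eq-V} has a unique solution. It is concave, and
\be\label{coercive}
c\|z\|_K^2\le\|z'\|^2+\int_0^LVz^2\le\|z\|_K^2\quad\mbox{ for all } z\in H^1(0,L).
\ee
Moreover,
\be\label{lipschitz}
\|\bar y_K-\bar y_{K'}\|_K\le CK^2(K-K')\quad\mbox{ for } K_*\le K'\le K.
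\ee
\end{lemma}

\begin{proof}
The constants $-1$ and $K^2$ are an ordered sub- and supersolution, so a solution exists. Any solution is concave and therefore nondecreasing. Set $\ell=3/K\le L/2$. If $V(\ell)<K^2/2$, then $V''\le-3K^4/8$ on $[0,\ell]$. Since $V'(\ell)\ge0$, this gives $V(\ell)+1\ge3K^4\ell^2/16>K^2$, which is absurd. Thus $V\ge K^2/2$ on $[\ell,L]$.

Integrating $z(x)^2\le2z(x+\ell)^2+2\ell\|z'\|^2$ over $(0,\ell)$, we get
$$
K^2\|z\|^2\le3K^2\int_\ell^Lz^2+18\|z'\|^2\le18\Big(\|z'\|^2+\int_0^L(V+1)z^2\Big).
$$
For $K\ge6$ this gives \eqref{coercive}. Finally, $D=V_K-V_{K'}$ satisfies
$$
-2D''+(V_K+V_{K'})D=K^4-K'^4,\qquad D(0)=D'(L)=0.
$$
Multiplying by $D$ and using \eqref{coercive}, we obtain $c\|D\|_K^2\le L^{1/2}(K^4-K'^4)\|D\|_K/K$. This proves both uniqueness and \eqref{lipschitz}.
\end{proof}

\subsection{Decay in both directions of time}

The function $y=\bar y_K+z$ solves the KdV equation if and only if
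\be\label{eq-z}
z_t+p_x=-zz_x,\qquad\mbox{ where } p=z_{xx}-Vz.
\ee
Set $Z_T=C([0,T];\cH)\cap L^2((0,T);H^2(0,L))$. If $z\in Z_T$ solves \eqref{eq-z} with $z_x(\cdot,L)=0$, then $y$ is a trajectory of \eqref{sys}. Indeed, $y\in L^2_tH^2_x\cap H^1_tH^{-1}_x\subset H^{1/3}_tH^1_x$ by interpolation, so $y(\cdot,L)\in H^{1/3}(0,T)$, and \eqref{weak} follows by integration by parts.

We consider the two linear problems
\be\label{pm}
z_t\pm p_x=f,\qquad z(\cdot,0)=z_x(\cdot,L)=0,\qquad p(\cdot,x_\pm)=0,
\ee
where $x_+=L$ and $x_-=0$. The sign $-$ corresponds to reversing time. Set $a_+=L+x$, $a_-=2L-x$, and
$$
\cE_\pm(z)=\frac12\int_0^La_\pm\big(z_x^2+Vz^2\big)\,dx,\qquad\cD(z)^2=\|z_x\|_K^2+K^2\|z\|_K^2.
$$
Replacing $V$ by the nonnegative function $V+1$ changes $\cE_\pm$ by $O(K^{-2}\|z\|_K^2)$. By \eqref{coercive}, $\cE_\pm(z)$ is therefore comparable to $\|z\|_K^2$.

\begin{lemma}\label{lem-linear}
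For $z(0)\in\cH$ and $f\in L^1((0,T);\cH)$, problem \eqref{pm} has a unique mild solution. It belongs to $Z_T$, and
\be\label{lyap}
\cE_\pm(z(t))+c\int_s^t\cD(z)^2\le\cE_\pm(z(s))+C\int_s^t\|z\|_K\|f\|_K\quad\mbox{ for } 0\le s\le t\le T.
\ee
\end{lemma}

\begin{proof}
Equip $\cH$ with the scalar product $\int_0^L(z'\tilde z'+Vz\tilde z)$. Let $\cA_\pm z=\mp p'$, with domain the set of $z\in H^4(0,L)$ such that $z(0)=z'(L)=p(x_\pm)=p'(0)=0$. We have the pointwise identity
\be\label{flux}
z'(\cA_\pm z)'+Vz\,\cA_\pm z=\pm\big(\tfrac12p^2-z'p'\big)'.
\ee
Its integral is $\pm\frac12(p(L)^2-p(0)^2)\le0$, so $\cA_\pm$ is dissipative. It has a bounded inverse: given $\cA_\pm z\in\cH$, one finds $p$ by integrating from $x_\pm$, and then $z$ by \eqref{coercive} and the Lax-Milgram theorem. Hence $\cA_\pm$ generates a contraction semigroup $S_\pm(t)$ on $\cH$.

Consider a strong solution of \eqref{pm}. Multiply \eqref{flux} by $a_\pm$ and integrate by parts twice. We get
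$$
\frac d{dt}\cE_\pm(z)+\frac L2p(x_\mp)^2+z_x(0)p(0)+\int_0^L\Big(\frac12p^2+pz_{xx}\Big)\le C\|z\|_K\|f\|_K.
$$
The term $z_x(0)p(0)$ vanishes for the sign $-$. For the sign $+$, its modulus is at most $\frac L2p(0)^2+\frac12\|z_{xx}\|^2$. Since $z(0)=z_x(L)=V'(L)=0$, we have
$$
\int_0^L\Big(\frac12p^2+pz_{xx}\Big)=\frac32\|z_{xx}\|^2+2\int_0^LVz_x^2-\int_0^LV''z^2+\frac12\|Vz\|^2.
$$
Here $V''\le0$. Applying \eqref{coercive} to $z_x$ and using $V\ge-1$, we get $\|z_{xx}\|^2+2\int_0^LVz_x^2\ge c\|z_x\|_K^2$. Applying \eqref{coercive} to $z$ and using Young's inequality, we get $K^4\|z\|^2\le C(K^2\|z_x\|^2+\|Vz\|^2)$. This proves \eqref{lyap} for strong solutions. Applied to differences, \eqref{lyap} shows that strong solutions approximate any mild solution in $Z_T$, and the general case follows.
\end{proof}

For the nonlinear term we use the elementary bound
\be\label{bilinear2}
\|(ab)_x\|_{L^1((0,T);\cH)}\le CT^{1/2}\|a\|_{Z_T}\|b\|_{Z_T}.
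\ee

\begin{lemma}\label{lem-back}
There are $\delta,C,c>0$ with the following property. If $\eta\in\cH$, $\|\eta\|_K\le\delta K^{3/2}$ and $t>0$, then there is $\tilde\eta\in\cH$ such that
$$
\|\tilde\eta\|_K\le Ce^{-cK^2t}\|\eta\|_K
$$
and $\bar y_K+\tilde\eta$ can be steered to $\bar y_K+\eta$ in time $t$.
\end{lemma}

\begin{proof}
Solve \eqref{pm} with the sign $-$, $f=zz_x$ and $z(0)=\eta$. By Lemma~\ref{lem-linear} and \eqref{bilinear2}, the solution exists as long as $\|z\|_K$ stays bounded. We have $\|z\|_{L^\infty}\le K^{-1/2}\|z\|_K$ and $\|z_x\|_{L^\infty}\le K^{-1/2}\|z_x\|_K$. Hence
$$
\|z\|_K\|zz_x\|_K\le2K^{-1/2}\|z\|_K^2\,\cD(z)\le2K^{-3/2}\|z\|_K\,\cD(z)^2.
$$
While $K^{-3/2}\|z\|_K$ is small, the source term in \eqref{lyap} is absorbed by half of the dissipation. For $\delta$ small this remains true for all time, by continuity. Since $\cD^2\ge cK^2\cE_-$, we get $\|z(t)\|_K\le Ce^{-cK^2t}\|\eta\|_K$. The function $s\mapsto z(t-s)$ solves \eqref{eq-z}, so we can take $\tilde\eta=z(t)$.
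\end{proof}

\subsection{Proof of Proposition~\ref{pro-deep}}

For $i)$ we use Russell's principle \cite{Russell78} that decay in both directions of time gives controllability. Take $K=K_0$. By \eqref{lyap}, there is $T_2$ such that both operators $S_\pm(T_2)$ have norm at most $1/2$ on $\cH$. Given $(z_0,z_1,f)$, set
$$
z(t)=S_+(t)a+S_-(T_2-t)b+\int_0^tS_+(t-s)f(s)\,ds.
$$
The conditions $z(0)=z_0$ and $z(T_2)=z_1$ determine $(a,b)\in\cH^2$ by a Neumann series. Then $z\in Z_{T_2}$ depends linearly and continuously on $(z_0,z_1,f)$, and it satisfies $z_t+p_x=f$ and $z_x(\cdot,L)=0$. For small $z_0,z_1$, the equation $f=-zz_x$ is solved by contraction, thanks to \eqref{bilinear2}.

For $ii)$, let $\cU_K=\{\bar y_K+\eta;\ \eta\in\cH,\ \|\eta\|_K\le\delta K^{3/2}\}$, with $\delta$ from Lemma~\ref{lem-back}. For $K>K_0$, set $K'=\max\{K_0,K-\nu K^{-1/2}\}$. By \eqref{lipschitz}, we can fix $\nu\in(0,1)$ so that $\|\bar y_K-\bar y_{K'}\|_K\le\frac14\delta K^{3/2}$. By Lemma~\ref{lem-back}, each element of $\cU_K$ is reached in time $CK^{-2}$ from some $\bar y_K+\tilde\eta$ with $\|\tilde\eta\|_K\le\frac14\delta K^{3/2}$. This state lies in $\cU_{K'}$, because $\frac12K^{3/2}\le K'^{3/2}$.

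Repeat this step until the parameter equals $K_0$. At most $C\sqrt j$ steps have their parameter in $[j,j+1]$. The total time is therefore at most $C\sum_{j\ge1}j^{-3/2}$, whatever the initial value of $K$. By Lemma~\ref{lem-back} and $i)$, each element of $\cU_{K_0}$ is reached from $\bar y_{K_0}$ in a fixed time. Waiting at $\bar y_{K_0}$ makes the total time equal to a fixed $T_3$. \qed

\section{From the origin to a large steady state - Proof of Theorem~\ref{thm4}}\label{sect-thm4}

The missing link is the following.

\begin{proposition}\label{pro-link}
Let $0<L<2\pi$. There is $K_0\ge K_*$ such that, for every $\eps>0$, the state $0$ can be steered in some time to a state $y_1$ with $\|y_1-\bar y_{K_0}\|<\eps$.
\end{proposition}

\subsection{The Lax pair at the boundary}

For $y\in L^2(0,L)$, let $\psi\in H^2(0,L)$ solve
$$
\psi''+\Big(\frac14+\frac y6\Big)\psi=0,\qquad\psi(0)=0,\quad\psi'(0)=1,
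$$
and set $b(y)=\psi(L)$ and $d(y)=\psi'(L)$. The map $y\mapsto\psi$ is smooth and Lipschitz on bounded sets. By Gr\"onwall's lemma,
\be\label{bd-bound}
|b(y)|+|d(y)|\le Ce^{C\|y\|}.
\ee
Let $\cP$ be the set of $y$ for which $\psi>0$ on $(0,L]$. It is open. It is also relatively closed in $\{b\ne0\}$, since $\psi$ has no double zero. A continuous path that starts in $\cP$ therefore stays in $\cP$ as long as $b\ne0$.

\begin{lemma}\label{lem-Lax}
For $y$ as in Lemma~\ref{lem-id}, the functions $b(y(t))$ and $d(y(t))$ are absolutely continuous, and
\be\label{ode-bd}
\dot b=\frac w6\,b-\frac u3\,d,\qquad\dot d=\frac w6\,d+\frac\rho6\,b.
\ee
If $Y$ is a smooth steady solution of the KdV equation with $Y(0)=0$, then its function $\psi$ satisfies
\be\label{steady-psi}
2Y\psi'=\big(Y'+Y'(0)\big)\psi.
\ee
\end{lemma}

\begin{proof}
First let $y\in C^1([0,T];L^2)\cap C([0,T];H^3)$ be any function with $y(\cdot,0)=0$. Set
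$$
G=y_t+y_x+y_{xxx}+yy_x,\qquad\chi=\psi_t+\frac y3\psi_x-\frac{y_x+w}6\psi.
$$
A direct computation gives
$$
\chi_{xx}+\Big(\frac14+\frac y6\Big)\chi=-\frac16G\psi,\qquad\chi(\cdot,0)=\chi_x(\cdot,0)=0.
$$
For $y=Y$ we get $\chi=0$, which is \eqref{steady-psi}. If moreover $y_x(\cdot,L)=0$, then
$$
\chi(\cdot,L)=\dot b+\frac u3d-\frac w6b,\qquad\chi_x(\cdot,L)=\dot d-\frac\rho6b-\frac w6d.
$$
Apply this to the approximations $y_n$ from the proof of Lemma~\ref{lem-id}. By \eqref{bilinear}, $G_n=f_n+y_ny_{n,x}\to0$ in $L^1_tL^2_x$. Hence $\chi_n(\cdot,L)$ and $\chi_{n,x}(\cdot,L)$ tend to $0$ in $L^1(0,T)$. Since $b_n,d_n$ converge uniformly and $u_n,w_n,\rho_n$ converge in $L^1(0,T)$, we obtain \eqref{ode-bd}.
\end{proof}

\subsection{Proof of Proposition~\ref{pro-link}}

For $y=0$ we have $\psi=2\sin(x/2)$, so $0\in\cP$. This is the only use of the assumption $L<2\pi$.

\medskip
\noindent{\it Step 1: We reach a state in $\cP$ with $d>0$.} Set $h(t)=\frac12\cot(L/2)+t$, and fix $t_1>0$ with $h(t_1)>0$. Start from $y_0=0$ and use the feedback $\rho=6-2h^2u$. By \eqref{uwrho}, it is covered by Proposition~\ref{pro-WP}.

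Let $N=\|y\|$. For $t\le t_1$ we have $|\rho|\le C(1+|u|)$, so \eqref{energy} and \eqref{moment} give
$$
N(t)^2+\int_0^tw^2\le C+C\int_0^tu^2,\qquad\int_0^tu^2\le C\Big(1+N(t)+\int_0^t\big(N^2+|w|\big)\Big).
$$
By Young's inequality, $N(t)^2\le C+C\int_0^tN^2$. The solution therefore exists on $[0,t_1]$. By \eqref{ode-bd},
$$
\frac d{dt}(d-hb)=\Big(\frac w6+\frac{uh}3\Big)(d-hb).
$$
Since $d=hb$ at $t=0$, this equality persists. Then $\dot b=(w/6-uh/3)b$, so $b$ stays positive. Thus $y(t_1)\in\cP$ and $d(y(t_1))>0$.

\medskip
\noindent{\it Step 2: The Lyapunov function.} Fix $m>0$ with $m^2\ge K_*^4(K_*^2+1)$. On the set $\{b>0,\ d>0\}$, define from now on
$$
h=\frac db,\qquad J=\frac12\|y\|^2-3m\ln(bd),\qquad e=u+\frac m{2h}.
$$
By \eqref{energy} and \eqref{ode-bd},
$$
\dot J=-\frac{w^2}2-u\rho-mw+muh-\frac{m\rho}{2h}=-\frac12(w+m)^2-e(\rho-mh),\qquad\dot h=\frac\rho6+\frac{uh^2}3.
$$
For $t\ge t_1$ we choose the feedback $\rho=mh+e$. Then
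\be\label{J-decay}
\dot J=-\frac12(w+m)^2-e^2,\qquad\dot h=\frac{1+2h^2}6\,e.
\ee
By \eqref{bd-bound}, $J\ge\frac12\|y\|^2-Cm(1+\|y\|)$. On the sublevel set $\{J\le J(y(t_1))\}$, the quantities $\|y\|$, $b$, $d$ and $1/(bd)$ are therefore bounded. In particular $b,d\ge2\kappa$ there, for some $\kappa>0$.

To construct the solution, apply Proposition~\ref{pro-WP} with
$$
g=-\frac{u^2}3+\frac u2+\frac{md}{\max\{b,\kappa\}}+\frac{mb}{2\max\{d,\kappa\}}.
$$
This is the chosen feedback while $b,d\ge\kappa$. By \eqref{J-decay} and continuity, the solution remains in the sublevel set. Hence it is global, it stays in $\cP$, and
\be\label{integrable}
w+m,\ e,\ \dot h\in L^2(t_1,+\infty).
\ee

\medskip
\noindent{\it Step 3: The limit is steady.} Since $|u\rho|\le C(1+e^2)$, estimate \eqref{smoothing} bounds $\int_t^{t+1}\|y_x\|^2$ uniformly in $t$. As in the proof of Proposition~\ref{pro-contraction}, a subsequence of $y(\cdot+n)$ converges to some $Y$, strongly in $L^2_{\rm loc}(\mR;L^2)$ and weakly in $L^2_{\rm loc}(\mR;H^1)$. By \eqref{integrable}, we may assume that $h(\cdot+n)$ tends locally uniformly to a constant $h_\infty>0$. The shifts of $u$, $\rho$ and $w$ then tend in $L^2_{\rm loc}$ to the constants $u_\infty=-m/(2h_\infty)$, $mh_\infty$ and $-m$. Thus $Y(\cdot,0)=0$, $Y(\cdot,L)=u_\infty$, and $Y$ satisfies \eqref{weak2} with constant boundary data.

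For $s\in\mR$, the difference $Y(\cdot+s)-Y$ satisfies the hypotheses of Lemma~\ref{lem-UC} with $a=1+\frac12(Y(\cdot+s)+Y)$. So $Y$ does not depend on $t$. It solves $Y'''+Y'+YY'=0$ and is therefore smooth. Integrating by parts in \eqref{weak2} identifies its derivatives at the endpoints, and we obtain
$$
Y(0)=0,\qquad Y'(0)=-m,\qquad Y(L)<0,\qquad Y'(L)=0.
$$
Moreover, $y(t_n)\to Y$ in $L^2(0,L)$ for some sequence $t_n\to+\infty$. In particular $b(Y)\ge2\kappa$ and $Y\in\cP$.

\medskip
\noindent{\it Step 4: We identify $Y$.} Let $x_1$ be the first zero of $Y'$, and suppose that $x_1<L$. The function $Y$ solves an autonomous equation $Y''+Y+Y^2/2=\mbox{const}$, so it is even about $x_1$. Since $Y'(L)=0$, we get $2x_1<L$, $Y(2x_1)=0$ and $Y'(2x_1)=m$. As $Y(L)<0$, there is $x_2\in(2x_1,L)$ with $Y(x_2)=0$ and $Y'(x_2)\le0$. Then \eqref{steady-psi} gives $\psi(x_2)=0$, which contradicts $Y\in\cP$.

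Hence $V=-1-Y$ is increasing. It solves $V''=\frac12(V^2-k)$ for a constant $k$, and $V''(L)\le0$. Thus $k=K_0^4$ for some $K_0\ge0$, and $-1\le V\le K_0^2$. Multiplying the equation by $2V'$ and integrating, we find
$$
m^2=\int_{-1}^{V(L)}\big(K_0^4-s^2\big)\,ds\le K_0^4(K_0^2+1).
$$
So $K_0\ge K_*$, and $Y=\bar y_{K_0}$ by Lemma~\ref{lem-steady}. \qed

\subsection{Proof of Theorem~\ref{thm4}}

Take $K_0$ from Proposition~\ref{pro-link}, and $\delta,\eps_1,T_2,T_3$ from Proposition~\ref{pro-deep}. Apply the stability property of Section~\ref{sect-WP} to the steady solution $\bar y_{K_0}$ on $(0,1)$. It gives $\eps>0$ such that, if $\|y(0)-\bar y_{K_0}\|<\eps$ and $u=\bar y_{K_0}(L)$, then
$$
\int_0^1\|y(t)-\bar y_{K_0}\|_{H^1}^2\,dt<\eps_1^2.
$$
At some time $t<1$, the difference $y(t)-\bar y_{K_0}$ thus lies in $\cH$ and has $H^1$ norm at most $\eps_1$. By Proposition~\ref{pro-deep} $i)$, $y(0)$ can be steered to $\bar y_{K_0}$ in time $1+T_2$.

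By Proposition~\ref{pro-link} and stability, one fixed control sends a whole neighbourhood of $0$ into the ball $\{\|y-\bar y_{K_0}\|<\eps\}$. By Theorem~\ref{thm1}, all initial states can be steered into that neighbourhood in a common time. Hence there is $T_4$, depending only on $L$, such that every $y_0$ can be steered to $\bar y_{K_0}$ in time $T_4$.

Set $T_*=T_3+T_4$ and let $T\ge T_*$. Stay at $\bar y_{K_0}$ until time $T-T_3$. Since $\|\eta\|_K\le K\|\eta\|_{H^1}\le\delta K^{3/2}$, Proposition~\ref{pro-deep} $ii)$ then leads to $\bar y_K+\eta$ at time $T$. \qed

\appendix

\section{A Carleman estimate with a linear weight}

\begin{lemma}\label{lem-Carleman}
Let $Z\in L^2(\mR;H^1(\mR))$ and $g_0,g_1\in L^2(\mR^2)$ vanish for $x\notin[0,L]$, and assume that $Z_t+Z_{xxx}=\partial_xg_1+g_0$ in $\mR^2$. Then, for all $\tau\ge1$,
$$
\|e^{\tau x}Z_x\|_{L^2(\mR^2)}\le2(1+L)\big(\|e^{\tau x}g_0\|_{L^2(\mR^2)}+\|e^{\tau x}g_1\|_{L^2(\mR^2)}\big).
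$$
\end{lemma}

\begin{proof}
By Plancherel's theorem in $t$, it suffices to prove the same inequality in $L^2(\mR)$ for the equation $i\nu Z+Z'''=g_1'+g_0$, for each $\nu\in\mR$.

Let $|\nu|\le1/2$. Multiply by $e^{\tau x}$ and take the Fourier transform in $x$. Differentiation becomes multiplication by $\mu=i\xi-\tau$. We have $|\mu|\ge1$ and $|\mu^3+i\nu|\ge|\mu|^3/2$, which gives the inequality with constant $2$.

Let $|\nu|>1/2$, and let $\mu_1,\mu_2,\mu_3$ be the roots of $\mu^3+i\nu=0$, so that $|\mu_j|\ge1/2$. The distribution $Z_j=Z''+\mu_jZ'+\mu_j^2Z-g_1$ is supported in $[0,L]$, and
$$
(e^{\tau x}Z_j)'-(\tau+\mu_j)e^{\tau x}Z_j=e^{\tau x}(g_0+\mu_jg_1).
$$
Integrate this equation from $L$ if $\Re(\tau+\mu_j)\ge0$, and from $0$ otherwise. In both cases the kernel has modulus at most $1$. Hence $\|e^{\tau x}Z_j\|\le L\|e^{\tau x}(g_0+\mu_jg_1)\|$. Since $\sum_j\mu_j=\sum_j\mu_j^{-1}=0$, we have $3Z'=\sum_jZ_j/\mu_j$. The inequality follows with constant $2L$.
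\end{proof}

\end{document}
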